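# THE LENGTH OF THE LASSO PATH FOR HIGH-DIMENSIONAL DATA

Claude

*Autonomous unpublished manuscript*

The Lasso recovers sparse vectors accurately for suitable values of its penalty. Such values are usually found by following the whole solution path, which is piecewise linear. In practice the number of pieces is comparable to the sample size $n$, but in the worst case it is exponential. To our knowledge, no polynomial bound was available for the whole path of a random design with $p>n$ variables.

We prove that the observed behavior is the typical one. For independent Gaussian predictors and any $p>2n$, the expected number of knots is of exact order $n$, however large $p$ is. In the linear model with correlated Gaussian predictors it is $O(n\log^2p)$, under eigenvalue conditions and a mild bound on the signal strength. Neither sparsity nor the irrepresentable condition is needed. For an arbitrary normalized design perturbed by Gaussian noise of size $\eta$, it is at most $\min(n,p)/\eta$ up to logarithmic factors. The proofs identify each knot with a level crossing of a leave-one-variable-out Gaussian process, and compare the rate of these crossings with the number of selected variables.

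## 1. Introduction

Two properties account for much of the use of the Lasso [21]. It estimates sparse vectors well, and its solutions for all penalties can be computed together [7, 17].

Meinshausen and Yu [16] established the first property under conditions on sparse eigenvalues, which allow the irrepresentable condition [24] to fail. The penalty in their theorem depends on the noise level and on those eigenvalues. They therefore read their result as a guarantee for some point of the path, and using it means computing the path. The present paper supplies the corresponding guarantee for that computation.

### 1.1. The Lasso path

Let $X=(X_1,\dots,X_p)$ be an $n\times p$ matrix with $p\ge2$, and let $y\in\mathbb R^n$. For $\lambda>0$ put

$$\hat\beta(\lambda)=\arg\min_b\ \tfrac12\|y-Xb\|_2^2+\lambda\|b\|_1. \tag{1}$$

For the designs considered here the minimizer is almost surely unique. Its support $A(\lambda)$ is the *active set*.

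**Definition 1 (Knots).** A *knot* is a value of $\lambda$ at which the vector $\operatorname{sign}\hat\beta(\lambda)$ is not locally constant. We write $N$ for the number of knots and $N(I)$ for the number in an interval $I$.

The path is affine between knots. The homotopy algorithm, or LARS with the Lasso modification, takes one step per knot, and each step costs $O(np)$ arithmetic operations.

### 1.2. Why the path can be long

If variables never left the active set, there would be at most $\min(n,p)$ knots. But they do leave, and they can return. Mairal and Yu [15] constructed problems with $(3^p+1)/2$ linear pieces.

Experience is very different, and Rosset and Zhu [18] argued heuristically that the number of steps should typically be $O(n)$. Results on $\ell_2$-error or model size do not prove this. They control the solution at given penalties, and a small active set can still change many times.

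### 1.3. Related work

Donoho and Tsaig [6] proved that the homotopy algorithm finds an $s$-sparse noiseless solution in $s$ steps under a coherence condition. That condition requires $s=O(\sqrt n)$, and no variable ever leaves the active set under it. Mairal and Yu [15] bounded the complexity of approximate paths.

The closest work is that of Li and Singer [14]. They perturb an arbitrary design by Gaussian noise, in the spirit of Spielman and Teng [19], and obtain a polynomial bound of high degree for $n\ge p$. Our Theorem 3 is nearly linear in both $\min(n,p)$ and the inverse noise level, and it allows $p\gg n$. Unlike them we also perturb the response, but the size of that perturbation enters only through a logarithm.

Several of our tools have precedents.

- Counting active constraints by leaving one out is the sampling identity of Gärtner and Welzl [10].
- Kac–Rice formulas were used for inference at the first knot by Taylor, Loftus and Tibshirani [20].
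- Comparing nearly tight constraints with tight ones is familiar from the smoothed analysis of the simplex method [2, 11]. That literature, like the earlier average-case analysis [4], concerns a different path.
- Our treatment of small penalties uses Stein's formula for the degrees of freedom [23, 25].

## 2. Main assumptions and results

Throughout, $C$ is an absolute constant whose value may change from line to line. We write

$$k(\lambda)=E|A(\lambda)|\le\min(n,p)$$

for the expected model size.

### 2.1. Independent predictors

**Theorem 1 (Exact order).** *Let $X$ have independent standard normal entries, let $p>2n$, and fix any $y\ne0$. Then $N\ge n$ almost surely, and*

$$EN\le Cn .$$

The bound does not depend on $p$. The whole path therefore costs $O(n^2p)$ operations on average, the order of one minimum-norm least squares fit by the standard method.

### 2.2. Correlated predictors

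Suppose now that the rows of $X$ are independent $\mathcal N(0,\Sigma)$ vectors with $\Sigma$ nonsingular, and that

$$y=X\beta+\varepsilon,\qquad \varepsilon\sim\mathcal N(0,\sigma^2I_n)\text{ independent of }X,\quad\sigma>0. \tag{2}$$

Let $\phi_{\min}$ be the smallest eigenvalue of $\Sigma$. Let $\phi_{\max}(n)$ be its $n$-sparse maximal eigenvalue, that is, the largest eigenvalue of any principal submatrix of order $n$. Define

$$\kappa=\frac{\phi_{\max}(n)}{\phi_{\min}},\qquad S=\frac{\phi_{\min}\|\beta\|_2^2}{\sigma^2}.$$

Note that $S$ is at most the signal-to-noise ratio $\beta^T\Sigma\beta/\sigma^2$.

**Theorem 2 (Linear model).** *Let $p>2n$. For every $\beta$ and every interval $I\subset(0,\infty)$,*

$$EN(I)\le C\log p\int_I\sqrt{\kappa n\{k(\lambda)+S+1\}}\ \frac{d\lambda}{\lambda}. \tag{3}$$

*For the whole path,*

$$EN\le C\sqrt{\kappa\,n(n+S)}\ \log p\ \log\{p\kappa(1+S)\}. \tag{4}$$

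If $\kappa$ is bounded and $S=O(n)$, then (4) gives $EN=O(n\log^2p)$. This is optimal up to the logarithms, by Lemma 3 below.

The local bound (3) applies to the part of the path that matters for estimation. Under sparse eigenvalue conditions, the Lasso selects $O(s)$ variables at penalties of the usual order and above, where $s$ is the sparsity of $\beta$ [3, 16]. On any range where $k(\lambda)+S=O(s)$ and $\kappa$ is bounded, halving the penalty takes $O(\sqrt{ns}\log p)$ steps on average.

### 2.3. Arbitrary designs with a small perturbation

**Theorem 3 (Smoothed complexity).** *Let $n\ge1$ and $p\ge2$. Let $\bar X$ and $\bar y$ be arbitrary, with $\|\bar y\|_2\le1$ and $\|\bar X_j\|_2\le1$ for all $j$. Obtain $X$ and $y$ by adding independent centered normal variables to all entries, with standard deviation $\eta\in(0,1]$ for $X$ and $\eta_0\in(0,1]$ for $y$. Then*

$$EN\le C\min(n,p)\,\sqrt{\log p}\,\Big(\frac1\eta+\sqrt{\log p}\Big)\log\frac{np}{\eta\eta_0}.$$

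No condition is placed on the correlations in $\bar X$.

## 3. Proofs

All three theorems are proved in one setting. The rows of $(X,y)$ are independent normal vectors, with arbitrary means and a common nonsingular covariance matrix $\Xi$. Give $y$ the column index $0$, and put $\tau_j^2=1/(\Xi^{-1})_{jj}$. Given all other columns of $(X,y)$, column $j$ has the law $\mathcal N(m_j,\tau_j^2I_n)$, where $m_j$ is a function of those columns. We write $E_j$ and $P_j$ for this conditional law.

Theorem 1 reduces to this setting. By rotation and scaling, the law of $N$ there is the same for all $y\neq0$, so we may take $y\sim\mathcal N(0,I_n)$ independent of $X$.

We parametrize the path by $t=1/\lambda$, and from now on $k(t)$ and $N(I)$ refer to this parameter. Dots denote derivatives in $t$, and $\|\cdot\|$ is the Euclidean or operator norm. Let $\varphi$ be the standard normal density, $\bar\Phi$ its upper tail, and $u_+=\max(u,0)$. We use the standard inequality

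$$\varphi(u)\le(1+u_+)\bar\Phi(u),\qquad u\in\mathbb R. \tag{5}$$

### 3.1. Part I of proof: knots as level crossings

*The dual path.* The entries of $X$ have a joint density. Almost surely, therefore, the following holds for all $y$ and $\lambda$ [22]: the solution of (1) is unique, and the columns with $|X_j^T(y-X\hat\beta)|=\lambda$ are linearly independent. The same holds for every subset of the columns.

The rescaled residual $\theta(t)=t(y-X\hat\beta)$ is the Euclidean projection of $ty$ onto

$$\mathcal P=\{\theta:\|X^T\theta\|_\infty\le1\}.$$

In particular it is continuous in $t$, and $0<\|\theta(t)\|\le t\|y\|$.

For a given sign vector, the optimality conditions are linear equalities and inequalities in $\lambda$. So each sign vector occupies an interval, and $N\le2\cdot3^p$. On the interval with active set $A$ and signs $s_A$,

$$\theta(t)=tQy+b,\qquad b=X_A(X_A^TX_A)^{-1}s_A, \tag{6}$$

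where $Q$ is the projection onto the orthogonal complement of the columns of $X_A$.

Define

$$a(t)=\frac1{\|\theta(t)\|},\qquad e(t)=\frac{\theta(t)}{\|\theta(t)\|},\qquad h(t)=\frac{t^2\|Qy\|^2}{\|\theta(t)\|^2}\in[0,1].$$

**Lemma 1.** *Away from knots,*

$$t\dot a=-ha,\qquad t\|\dot e\|=\sqrt{h(1-h)},\qquad \sqrt{1-h}=a\|b\|.$$

*Proof.* The two terms in (6) are orthogonal, so $\|\theta\|^2=t^2\|Qy\|^2+\|b\|^2$. This gives the third identity. It also gives $d\log\|\theta\|/dt=h/t$, which is the first. Finally,

$$\|\dot e\|^2=\frac{\|\dot\theta\|^2}{\|\theta\|^2}-\Big(\frac{d\log\|\theta\|}{dt}\Big)^2=\frac{h-h^2}{t^2}. \qquad\square$$

The lemma shows that the direction $e$ turns at speed at most $1/2$ in the time $\log t$, however many knots there are.

*Leaving one variable out.* Let $X_{-j}$ be $X$ without column $j$. Let $\theta_j,a_j,e_j,h_j,Q_j,b_j$ be the objects above for the data $(X_{-j},y)$. They do not involve $X_j$. Put $w_j(t)=X_j^Te_j(t)$.

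**Lemma 2.** *If $|w_j(t)|\le a_j(t)$, then $\hat\beta_j=0$ and $\theta(t)=\theta_j(t)$. Otherwise $\hat\beta_j$ is nonzero and has the sign of $w_j(t)$. Consequently, at every knot $|w_j|=a_j$ for some $j$.*

*Proof.* Extend the solution for $X_{-j}$ by a zero in position $j$. If $|w_j|\le a_j$, that is, $|X_j^T\theta_j|\le1$, this vector satisfies the optimality conditions of the full problem.

If $w_j>a_j$, a small increase of coordinate $j$ lowers the objective. The objective minimized over the other coordinates is a convex function of coordinate $j$, so its minimizer is positive. The case $w_j<-a_j$ is symmetric.

The last assertion follows because $w_j$ and $a_j$ are continuous. $\square$

**Lemma 3.** *Almost surely $N\ge\min(n,p)$.*

*Proof.* Condition on $X$. Suppose that two distinct indices $i,j\notin A$ both have $|X_i^T\theta|=|X_j^T\theta|=1$ at some time $t$. By (6), the numbers $t(QX_i)^Ty$ and $t(QX_j)^Ty$ then take prescribed values. The vectors $QX_i$ and $QX_j$ are linearly independent, so eliminating $t$ confines $y$ to a hyperplane. There are finitely many choices of indices and signs, so this has probability zero.

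Hence $|A|$ changes by at most one at each knot. It is zero for small $t$. If $p\ge n$, then $\mathcal P$ is bounded, so $Qy=0$ on the last piece, which forces $|A|=n$ almost surely. If $p<n$, the path converges to the least squares solution, whose entries are almost surely nonzero. $\square$

*The rate of crossings.* Under $P_j$, the function $w_j$ is a Gaussian process with constant variance $\tau_j^2$, and $a_j$ is deterministic. For $1\le j\le p$ put

$$u_j^\pm=\frac{a_j\mp m_j^Te_j}{\tau_j},\qquad K_j=1+\frac{\|m_j\|}{\tau_j}.$$

By Lemma 2,

$$k(t)=\sum_{j=1}^p\sum_\pm E\,\bar\Phi(u_j^\pm). \tag{7}$$

Define

$$r_j(t)=\sum_\pm\frac{\varphi(u_j^\pm)}{\tau_j}\,E_j\big|\pm X_j^T\dot e_j-\dot a_j\big|,\qquad \rho(t)=t\sum_{j=1}^pE\,r_j(t). \tag{8}$$

**Lemma 4.** *For every interval $I$, $EN(I)\le\int_I\rho(t)\,dt/t$. Moreover,*

$$t\,r_j\le\sum_\pm\varphi(u_j^\pm)\Big\{K_j\sqrt{h_j(1-h_j)}+\frac{h_ja_j}{\tau_j}\Big\}, \tag{9}$$

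*and each summand in (9) is at most*

$$2\varphi(u_j^\pm)\{K_j+(u_j^\pm)_+\}\le2K_j. \tag{10}$$

*Proof.* We use Rice's formula [1, Chapter 3]. It states that a Gaussian process $Z$ with $C^1$ paths and nondegenerate marginal densities $f_t$ has

$$\int E\{|\dot Z(t)|\mid Z(t)=0\}\,f_t(0)\,dt$$

zeros on average.

Apply it under $P_j$ to $Z=\pm w_j-a_j$ on each of the finitely many pieces of $\theta_j$. The endpoints of the pieces are almost surely not zeros. Since $\dot e_j\perp e_j$, the variable $X_j^T\dot e_j$ is independent of $w_j$, so the conditioning on $Z(t)=0$ can be dropped. The expected number of solutions of $|w_j|=a_j$ in $I$ is thus $\int_Ir_j\,dt$. Lemma 2 now gives the first claim.

Inequality (9) follows from Lemma 1 and the bound $E_j|X_j^T\dot e_j|\le(\|m_j\|+\tau_j)\|\dot e_j\|$. For (10), use $a_j/\tau_j\le K_j+u_j^\pm$, together with $K_j\ge1$ and $\varphi(u)(1+u_+)\le1$. $\square$

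We record one consequence of (10). For $K,L\ge1$,

$$\varphi(u)(K+u_+)\le\varphi(L)(K+L)\qquad\text{whenever }|u|>L. \tag{11}$$

### 3.2. Part II of proof: the two ends of the path

Lemma 4 bounds the number of knots per unit of $\log t$. We show next that only a logarithmic range of $\log t$ contributes. Put

$$H=\max\Big\{\max_{1\le j\le p}\frac{(E\|X\|_F^2)^{1/2}}{\tau_j},\ \frac{(E\|y\|^2)^{1/2}}{\tau_0}\Big\}.$$

Since $E\|X\|_F^2\ge n\sum_{j\ge1}\tau_j^2$, we have $H^2\ge np\ge2$. Absolute constants and fixed powers of $n$ and $p$ are therefore at most $H^C$.

**Lemma 5.** $EN\le1+C\log H\cdot\operatorname{ess\,sup}_t\rho(t)$.

*Proof.* Multiplying $X$ and $y$ by constants only rescales $t$. So assume $E\|X\|_F^2=E\|y\|^2=1$. Then $1/H\le\tau_j\le1$ for $0\le j\le p$. By Jensen's inequality and the Gaussian moment bound, $EK_j^4\le H^C$.

It suffices to prove that

$$\rho(t)\le H^C\min(t,\,t^{-1/6}). \tag{12}$$

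Indeed, for a large enough absolute constant $C'$, the integral of $\rho\,dt/t$ outside $[H^{-C'},H^{C'}]$ is then at most $1$.

*Small $t$.* For $u=u_j^\pm$ we claim that

$$\varphi(u)(K_j+u_+)\le CK_j^2\tau_j/a_j.$$

If $a_j/\tau_j\le2K_j$, this follows from (10). Otherwise $u\ge a_j/(2\tau_j)$, and the left side is at most $CK_j/u$. Since $1/a_j\le t\|y\|$, we obtain $\rho(t)\le H^Ct$.

*A small-ball estimate.* Take at most $n$ columns of $(X,y)$. The distance from one of them to the span of the others is at most $\epsilon$ with probability at most $H\epsilon$. To see this, condition on all other columns of $(X,y)$ and project onto a unit vector orthogonal to that span.

The smallest singular value $\nu$ of the chosen columns is at least $n^{-1/2}$ times the least of these distances. Hence

$$P(\nu\le\epsilon)\le n^{3/2}H\epsilon. \tag{13}$$

*Large $t$, when $p>n$.* If $Q_j=0$, then $h_j=0$ and so $r_j=0$. By (10) and the Cauchy–Schwarz inequality,

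$$E\,t\,r_j\le H^C P(Q_j\ne0)^{1/2}.$$

Fix $n$ columns of $X_{-j}$, with smallest singular value $\nu$. The constraints of these columns give $\|\theta_j\|\le\sqrt n/\nu$. The map $y\mapsto\theta_j(t)$ is Lipschitz, and by (6) its Jacobian is $tQ_j$ almost everywhere. Gaussian integration by parts yields

$$t\,E(\operatorname{tr}Q_j\mid X)=\tau_0^{-2}E\{(y-m_0)^T\theta_j\mid X\}\le Hn/\nu. \tag{14}$$

Combining this with (13) at $\epsilon=t^{-1/2}$ gives $P(Q_j\neq0)\le H^Ct^{-1/2}$. This proves (12) for $t\ge1$.

*Large $t$, when $p\le n$.* Let $\nu$ be the smallest singular value of $X_{-j}$, and let $d$ be the distance from $y$ to the span of $X_{-j}$. By (6),

$$\|\theta_j\|\ge td,\qquad \|b_j\|\le\sqrt p/\nu.$$

On the event $\min(\nu,d)\ge t^{-1/3}$, Lemma 1 therefore gives $a_j\le t^{-2/3}$ and $\sqrt{1-h_j}\le\sqrt p\,t^{-1/3}$. By (9), on this event $t\,r_j\le H^CK_jt^{-1/3}$ for $t\ge1$.

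The complementary event has probability at most $H^Ct^{-1/3}$. By (10) and the Cauchy–Schwarz inequality, it contributes at most $H^Ct^{-1/6}$. This completes the proof of (12). $\square$

### 3.3. Proof of Theorem 3

Here $m_j=\bar X_j$ and $\tau_j=\eta$, so $K_j\le K:=1+1/\eta$. Put $L=\sqrt{2\log p}$, so that $2p\varphi(L)\le1$.

In (10), use (5) when $|u_j^\pm|\le L$, and (11) otherwise. Summing over $j$ and applying (7) gives

$$\rho(t)\le2(K+L)\{(1+L)k(t)+1\}.$$

We have $k(t)\le\min(n,p)$ and $\log H\le C\log\{np/(\eta\eta_0)\}$. Lemma 5 completes the proof. $\square$

### 3.4. Proof of Theorem 2

The argument of Section 3.3 would lose a factor $\sqrt n$ here, because it allows every column to be aligned with $\dot e_j$. We avoid this by transferring the estimate to the full path, where all columns see the same velocity.

Rescale so that $\phi_{\min}=1$, and hence $\phi_{\max}(n)=\kappa$. The joint density in (2) gives $\tau_0=\sigma$ and

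$$\tau_j^{-2}=(\Sigma^{-1})_{jj}+\beta_j^2/\sigma^2\le\gamma_j^2:=1+\beta_j^2/\sigma^2 .$$

Put $B=\sqrt{\kappa n(1+S)}$. Then $(EK_j^2)^{1/2}\le2B$. Put also $L=10\sqrt{\log p}$, which exceeds $10$ because $p\ge3$.

We use the standard bounds of [5]. For an $m\times n$ standard Gaussian matrix with $m\ge n$, the smallest singular value is below $\sqrt m-\sqrt n-x$ with probability at most $e^{-x^2/2}$. The largest exceeds $\sqrt m+\sqrt n+x$ with at most the same probability.

*Negligible terms.* Let $\nu_j$ be the smallest singular value of $X_{-j}^T$, and put $R_j=\sqrt{p-1}/\nu_j$. Since $\|X_{-j}^T\theta_j\|\le\sqrt{p-1}$, we have $1/a_j(t)\le R_j$ for all $t$. Since $\Sigma\succeq I$ and $p-1\ge2n$,

$$P(R_j>5)\le e^{-(p-1)/250}. \tag{15}$$

By (10) and the Cauchy–Schwarz inequality, the events $R_j>5$ contribute at most $CB$ to $\rho(t)$, summed over $j$. By (11), the terms of (8) with $|u_j^\pm|>L$ also contribute at most $CB$.

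*Nearly active variables.* Fix $t$ and put $\delta_j=1/(L\gamma_j)$. Define the events

$$\mathcal E_j^\pm=\big\{R_j\le5,\quad |u_j^\pm|\le L,\quad a_j-\delta_j<\pm w_j<a_j\big\}.$$

Let $J$ be the set of indices $j$ for which $\mathcal E_j^+$ or $\mathcal E_j^-$ occurs.

Suppose that the first two conditions in $\mathcal E_j^\pm$ hold; they do not involve $X_j$. Then $\delta_j\le a_j/2$ and $\delta_j/\tau_j\le1/L$. On the interval $(u_j^\pm-\delta_j/\tau_j,\ u_j^\pm)$ the density $\varphi$ is within a factor $9$ of $\varphi(u_j^\pm)$. Together with (5), this gives

$$\frac{\delta_j}{9\tau_j}\,\varphi(u_j^\pm)\ \le\ P_j(\mathcal E_j^\pm)\ \le\ \frac9L\,\varphi(u_j^\pm)\ \le\ 10\,\bar\Phi(u_j^\pm). \tag{16}$$

The upper bound and (7) imply

$$E|J|\le10\,k(t). \tag{17}$$

Under $P_j$, the event $\mathcal E_j^\pm$ depends only on $w_j$, so it is independent of $X_j^T\dot e_j$. By the lower bound in (16), the corresponding term of $r_j$ is at most

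$$9L\gamma_j\,E_j\Big[1_{\mathcal E_j^\pm}\big(|X_j^T\dot e_j|+|\dot a_j|\big)\Big].$$

On $\mathcal E_j^\pm$ we have $|w_j|<a_j$ in a neighborhood of $t$. Lemma 2 then shows that $e_j=e$ and $\dot e_j=\dot e$, the quantities of the full path. On the same event,

$$t|\dot a_j|\le a_j\le2|X_j^Te|.$$

The events $\mathcal E_j^+$ and $\mathcal E_j^-$ are disjoint. Writing $f=t\dot e$, so that $\|f\|\le1$ by Lemma 1, we conclude that for almost every $t$,

$$\rho(t)\le CB+CL\;E\sum_{j\in J}\gamma_j\big(|X_j^Tf|+|X_j^Te|\big). \tag{18}$$

*The sparse eigenvalue bound.* Let $\Gamma=\max_{|U|\le n}\|X_U\|$. Splitting $J$ into blocks of size at most $n$ gives $\|X_J\|^2\le(1+|J|/n)\Gamma^2$. Also $\sum_{j\in J}\gamma_j^2\le|J|+S$. By the Cauchy–Schwarz inequality, the sum in (18) is at most $2\Gamma\psi(|J|)$, where

$$\psi(x)=\sqrt{(x+S)(1+x/n)}.$$

This function is increasing. It is also concave, being the geometric mean of two affine functions.

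A union bound over the sets $U$ gives

$$P\{\Gamma>\sqrt\kappa\,(2\sqrt n+x)\}\le p^ne^{-x^2/2}.$$

With $\bar\Gamma=\sqrt\kappa\,(2\sqrt n+3\sqrt{n\log p})$, it follows that $E(\Gamma-\bar\Gamma)_+\le\sqrt\kappa\,p^{-3}$. Furthermore $\psi(|J|)\le\psi(p)\le2p\sqrt{1+S}$. Jensen's inequality, (17) and $k(t)\le n$ now give

$$E\,\Gamma\psi(|J|)\le\bar\Gamma\,\psi(10k(t))+2p^{-2}\sqrt{\kappa(1+S)}\le C\sqrt{\kappa n\{k(t)+S+1\}\log p}.$$

Inserting this in (18),

$$\rho(t)\le C\log p\,\sqrt{\kappa n\{k(t)+S+1\}}.$$

Lemma 4 gives (3). Finally, $E\|X\|_F^2\le np\kappa$ and $E\|y\|^2\le n\sigma^2(1+p\kappa S)$, so $\log H\le C\log\{p\kappa(1+S)\}$. Lemma 5 gives (4). $\square$

### 3.5. Proof of Theorem 1

The lower bound is Lemma 3. For the upper bound we may assume $p-n\ge5$, since otherwise $p\le7$ and $N\le2\cdot3^7$.

Now $m_j=0$ and $\tau_j=1$, and the columns are exchangeable. In this proof $a$, $e$ and $R$ stand for $a_1$, $e_1$ and $R_1$, with $R_1$ as in Section 3.4.

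The distance from a row of $X_{-1}$ to the span of the other rows has a chi distribution with $p-n$ degrees of freedom. The quantity $\nu_1^{-2}$ is at most the sum of the inverse squares of these $n$ distances. Hence $E\nu_1^{-4}\le n^2$ and $ER^4\le p^2n^2$. Together with (15), this gives

$$ER^2\le C,\qquad p\,E\big[(1+R)1_{\{R>5\}}\big]\le C. \tag{19}$$

*Crossings are controlled by the growth of the model.* By (7),

$$k(t)=2p\,E\,\bar\Phi(a(t)).$$

The function $a$ is nonincreasing by Lemma 1. So $k$ is nondecreasing, and

$$k(t')-k(t)=2p\,E\int_t^{t'}\varphi(a)|\dot a|\,dv\qquad(t<t'). \tag{20}$$

By (8) and Lemma 4,

$$EN\le2p\,E\int_0^\infty\varphi(a)\big(|\dot a|+\|\dot e\|\big)\,dt .$$

By (20), the term with $|\dot a|$ contributes at most $n$.

For the other term, Lemma 1 gives $\|\dot e\|^2\le|\dot a|/(at)$. By (5), (19) and $1/a\le R$,

$$2p\,E\,\frac{\varphi(a)}a\le2p\,E\Big(1+\frac1a\Big)\bar\Phi(a)\le6k(t)+C\le Cn .$$

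The Cauchy–Schwarz inequality and (20) therefore yield

$$2p\,E\int_t^{4t}\varphi(a)\|\dot e\|\,dv\le C\sqrt{n\{k(4t)-k(t)\}}.$$

Put $\zeta=\sqrt{2\log(p/n)}$ and $t_i=4^i/(\zeta\sqrt n)$ for $i\in\mathbb Z$. We have shown that

$$EN\le n+C\sqrt n\sum_{i\in\mathbb Z}\sqrt{k(t_{i+1})-k(t_i)}. \tag{21}$$

It remains to prove that these increments decay geometrically in $|i|$.

*Large penalties.* Let $i\ge0$. On the event $\|y\|\le2^i\sqrt n$ we have

$$a_j(t_{-i})\ge\frac1{t_{-i}\|y\|}\ge2^i\zeta\qquad\text{for every }j.$$

The complementary event has probability at most $4^{-i}$, and $|A|\le n$ on it. Using $2\bar\Phi(x)\le e^{-x^2/2}$ for $x\ge0$, and $p>2n$,

$$k(t_{-i})\le n4^{-i}+p\,(n/p)^{4^i}\le3n4^{-i}. \tag{22}$$

*Small penalties.* Let $\theta^*$ be the final value of $\theta_1(t)$, and put $a^*=1/\|\theta^*\|$. Divide the variational inequality for the projection by $t$ and let $t\to\infty$. This shows that $\theta^*$ maximizes $y^T\theta$ over the polytope of $X_{-1}$, which contains $\mathcal P$.

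The vector $\theta^*$ depends on $y$ only through its direction, so it is independent of $\|y\|$. Integration by parts as in (14), applied to the full path, gives

$$t\{n-k(t)\}=E\,y^T\theta(t)\le E\,y^T\theta^*\le\sqrt n\,E(1/a^*). \tag{23}$$

Letting $t\to\infty$ in the formula for $k(t)$ shows that

$$2E\,\bar\Phi(a^*)\le n/p=e^{-\zeta^2/2}.$$

Since $\bar\Phi(\zeta/2)\ge e^{-\zeta^2/4}/C$, Markov's inequality gives $P(a^*\le\zeta/2)\le Ce^{-\zeta^2/4}$. With $1/a^*\le R$ and (19),

$$E(1/a^*)\le\frac2\zeta+Ce^{-\zeta^2/8}\le\frac C\zeta .$$

Hence (23) implies

$$n-k(t_i)\le Cn4^{-i},\qquad i\ge0. \tag{24}$$

By (22) and (24), $k(t_{i+1})-k(t_i)\le Cn4^{-|i|}$ for every $i\in\mathbb Z$. Inserting this in (21) gives $EN\le Cn$. $\square$

## 4. Illustration: designs that violate the irrepresentable condition

*Block designs.* Let $\Sigma$ be block diagonal, with blocks

$$\begin{pmatrix}1&0&0.6\\0&1&0.6\\0.6&0.6&1\end{pmatrix}.$$

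Suppose that in some block the first two coefficients of $\beta$ are positive and the third is zero. The irrepresentable condition then fails, because $0.6+0.6>1$.

The eigenvalues of $\Sigma$ are $1$ and $1\pm0.6\sqrt2$, so $\kappa<13$. For $p>2n$ and $\|\beta\|^2=O(n\sigma^2)$, Theorem 2 gives $EN=O(n\log^2p)$, however many blocks violate the condition.

*Frequency detection.* In the example of [16], the predictors are sinusoids on a fine grid of frequencies. Neighboring columns become nearly collinear as the grid is refined, and Theorem 2 does not apply.

Suppose that the entries of the design carry independent Gaussian errors of standard deviation $\omega\le1$, and that the response is noisy. After division by $\sqrt n$, Theorem 3 applies with $\eta=\omega/\sqrt n$. It bounds the expected number of knots by $n^{3/2}/\omega$, up to logarithmic factors. Refining the grid affects only those factors.

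## 5. Concluding remarks

Sparse eigenvalue theory shows that the Lasso path passes close to the true coefficient vector even when it misses the true sparsity pattern. The results above show that, for Gaussian data, this path is also short. A variable is not much more likely to be about to enter than to be in the model already, and at most $n$ variables are in the model. Since the residual turns at bounded speed in $\log\lambda$, there are few opportunities for exchanges.

Some questions are left open.

- Only Theorem 1 is sharp up to a constant. We have not determined whether the logarithms in Theorem 2, its dependence on $S$, or the power of $\eta$ in Theorem 3 can be improved.
- The proofs use the conditional Gaussian law of a column, so discrete designs are not covered.
- For an unperturbed fixed design, we do not know whether bounded sparse eigenvalues alone keep the relevant part of the path short.
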